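\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\er}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hk}{\widehat{\kappa}}
\newcommand{\hP}{\widehat{\Phi}}
\DeclareMathOperator{\sgn}{sgn}

\title{Fluctuation theory and strong solutions for positive self-similar Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lamperti's representation of a positive self-similar Markov process can be written as a stochastic equation driven by a L\'evy sheet. We use the Wiener--Hopf factorization to decide when such an equation determines the path of its solution. First, for an arbitrary L\'evy process $\xi$, we find the necessary and sufficient Yamada--Watanabe condition on the modulus of continuity of a monotone coefficient. This also gives the optimal H\"older exponent for monotone equations driven by a stable process. Next, we obtain an exact test for pathwise uniqueness in Lamperti's equation from a positive starting point. Uniqueness can fail although the coefficient is smooth and positive. Finally, we treat the starting point $0$. If $\xi$ is not arithmetic and has a finite positive mean, there is a strong solution issued from $0$ if and only if $\int_0^1\widehat V(z)/(zV(z))\,\dd z=\infty$, where $V$ and $\widehat V$ are the renewal functions of the upward and downward ladder heights. In a simple case where this test fails, we show that no other equation driven by L\'evy noise can produce the process.
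\end{abstract}

\section{Introduction}

A positive self-similar Markov process (pssMp) is a strong Markov process $X$ with positive c\`adl\`ag paths whose laws $(\p_x,x>0)$ have a scaling property: for some $\alpha>0$ and all $c>0$,
\[
\text{the law of }(cX_{c^{-\alpha}t},t\ge0)\text{ under }\p_x\text{ is }\p_{cx}.
\]
Lamperti \cite{La} showed that $\log X$ is a L\'evy process $\xi$ run at speed $X^{-\alpha}$, and he asked when $X$ can be started at $0$. For processes that never hit $0$, the answer was obtained in stages by Bertoin and Caballero \cite{BC}, Bertoin and Yor \cite{BY}, Caballero and Chaumont \cite{CC}, and Chaumont, Kyprianou, Pardo and Rivero \cite{CKPR}. The last of these papers proves that, for nonarithmetic $\xi$, the laws $\p_x$ have a nondegenerate weak limit $\p_0$ exactly when the upward ladder height process of $\xi$ has finite mean. Another proof is given in \cite{BS}, and processes in $\R$ and $\R^d$ are treated in \cite{DDK,KRSY}.

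These theorems produce a law. They do not say whether the path that leaves $0$ is a function of the noise that drives it. That question has a precise meaning thanks to D\"oring and Barczy \cite{DB}, who wrote Lamperti's transformation as a stochastic equation in which the solution thins a fixed Poisson noise. They proved pathwise uniqueness when $\xi$ has no positive jumps. In that case two solutions cannot cross, and the method of Yamada and Watanabe \cite{YW} applies in the form developed in \cite{FL,LM,DL}. When solutions can jump over one another, the sharp conditions known to us are confined to stable noise \cite{Ko,BBC,Fo}, for which the generator can be computed on power functions.

Our aim is to treat a general L\'evy process. The starting observation is that the difference of two solutions is, up to a time change, a process that moves like $-\xi$ above $0$ and like $\xi$ below $0$. Its resolvent can be computed by fluctuation theory. This gives explicit martingales, which replace the test functions of Yamada and Watanabe and lead to conditions that are necessary as well as sufficient. Three behaviors occur for a pssMp: there may be a strong solution from every starting point, from every starting point except $0$, or from none. The precise statements require some notation.

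\section{Preliminaries and main results}\label{sec:main}

Let $\xi$ be a real L\'evy process with infinite lifetime, not identically zero. Write $\er(e^{iy\xi_t})=e^{-t\Psi(y)}$, and let $(b,\sigma^2,\Pi)$ be its triplet. A \emph{L\'evy sheet} $\Lambda$ on a filtered probability space consists of a white noise $W(\dd s,\dd r)$ on $(0,\infty)\times\R$ and a Poisson random measure $N(\dd s,\dd r,\dd u)$ with intensity $\dd s\,\dd r\,\Pi(\dd u)$, both relative to the filtration. Put $\chi(r,c)=\ind_{\{0<r\le c\}}-\ind_{\{c<r\le0\}}$. For a predictable process $K$ with locally integrable paths, define
\begin{align*}
\int_0^t\Lambda(\dd s,K_s)={}&b\int_0^tK_s\,\dd s+\sigma\int_0^t\!\!\int\chi(r,K_s)\,W(\dd s,\dd r)\\
&+\int_0^t\!\!\iint\chi(r,K_s)\,u\,\bigl(N(\dd s,\dd r,\dd u)-\ind_{\{|u|\le1\}}\dd s\,\dd r\,\Pi(\dd u)\bigr).
\end{align*}
This process moves like $\sgn(K_s)\xi$ run at speed $|K_s|$. For a continuous function $h$ we consider the equation
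\begin{equation}\label{eq:h}
Y_t=Y_0+\int_0^t\Lambda(\dd s,h(Y_{s-})).
\end{equation}
A solution is \emph{strong} if it is adapted to the completed filtration of $\Lambda$. \emph{Pathwise uniqueness} means that two solutions with the same filtration, sheet and starting point coincide. We take $h$ nonincreasing. The nondecreasing case follows by changing the signs of $Y$ and $\xi$, and it includes the equation of a continuous state branching process \cite{DL}.

The choice $h(y)=e^{-\alpha y}$, $X=e^Y$, gives \emph{Lamperti's equation}
\begin{equation}\label{eq:L}
\log X_t=\log X_s+\int_s^t\Lambda(\dd v,X_{v-}^{-\alpha}),\qquad s\le t.
\end{equation}
When $\sigma=0$ this is, up to It\^o's formula, the equation of \cite{DB}; when $\sigma>0$ that paper uses one Brownian motion in place of $W$. A \emph{solution issued from $0$} is an adapted c\`adl\`ag process with $X_0=0$, and $X_t,X_{t-}>0$ for $t>0$, which satisfies (\ref{eq:L}) for $0<s\le t$.

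We now recall what we need from fluctuation theory; see \cite[Chapter VI]{Be} and \cite[Chapter 6]{Ky}. Let $\kappa(q,\lambda)$ and $\hk(q,\lambda)$ be the Laplace exponents of the upward and downward bivariate ladder processes. If $\xi$ is compound Poisson, one ladder process is taken weak and the other strict. We normalize them so that
\begin{equation}\label{eq:WH}
q+\Psi(y)=\kappa(q,-iy)\,\hk(q,iy),\qquad q\ge0,\ y\in\R.
\end{equation}
Let $S_q$ and $-I_q$ be the supremum and the infimum of $\xi$ up to an independent exponential time of rate $q>0$. For $\Re\lambda\ge0$,
\[
\Phi_q(\lambda):=\er(e^{-\lambda S_q})=\frac{\kappa(q,0)}{\kappa(q,\lambda)},\qquad
\hP_q(\lambda):=\er(e^{-\lambda I_q})=\frac{\hk(q,0)}{\hk(q,\lambda)}.
\]
The L\'evy--Khintchine formula shows that $\kappa(q,\lambda)=O(1+|\lambda|)$ on this half-plane and that
\begin{equation}\label{eq:kq}
|\kappa(1,\lambda)-\kappa(q,\lambda)|\le\kappa(1,0),\qquad0\le q\le1.
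\end{equation}
The same holds for $\hk$. With $S'_q$ an independent copy of $S_q$, put
\begin{equation}\label{eq:f}
f_{q,\lambda}(z)=\er\bigl(e^{-\lambda|z+S_q-S'_q|}\bigr)=\frac1\pi\int_\R\cos(yz)\,\frac{\lambda\,|\Phi_q(iy)|^2}{\lambda^2+y^2}\,\dd y,\qquad\lambda>0.
\end{equation}
This function is even and maximal at $0$, and $\lambda f_{q,\lambda}(0)$ increases with $\lambda$. Finally, let
\[
\varrho_q=\hP_q/\Phi_q,\qquad u_{q,\lambda}=\varrho_q(\lambda)f_{q,\lambda}.
\]
We omit the index $q$ when $q=1$. Our tests all come from the following family of martingales.

\begin{proposition}[Wiener--Hopf martingales]\label{prop}
Let $h$ be continuous and nonincreasing, and let $Y,Y'$ solve \textup{(\ref{eq:h})} with the same sheet. Put $\Delta=Y'-Y$ and $A_t=\int_0^t|h(Y_s)-h(Y'_s)|\,\dd s$. For all $q,\lambda>0$,
\begin{equation}\label{eq:mart}
e^{-qA_t}u_{q,\lambda}(\Delta_t)+q\int_0^te^{-qA_s-\lambda|\Delta_s|}\,\dd A_s,\qquad t\ge0,
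\end{equation}
is a bounded martingale.
\end{proposition}

In the clock $A$, the process $\Delta$ is a continuous-time version of the oscillating random walk. The use of Wiener--Hopf factors for that walk goes back to Kemperman \cite{Ke} and Borovkov \cite{Bo}. Proposition \ref{prop} requires neither a Markov property of $\Delta$ nor any knowledge of how it leaves $0$.

The function that governs pathwise uniqueness is
\[
R(\lambda):=u_{\lambda}(0)=\frac{\er(e^{-\lambda I})}{\er(e^{-\lambda S})}\,\er\bigl(e^{-\lambda|S-S'|}\bigr).
\]

\begin{theorem}[Yamada--Watanabe condition]\label{thm:YW}
Let $\omega:[0,\infty)\to[0,\infty)$ be continuous and concave, vanishing only at $0$, and put $w(\lambda)=1/\omega(1/\lambda)$. The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] Pathwise uniqueness holds for \textup{(\ref{eq:h})}, for every starting point and every bounded nonincreasing $h$ such that $|h(y)-h(y')|\le\omega(|y-y'|)$ for all $y,y'$.
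\item[\textup{(ii)}] $\displaystyle\int_1^\infty R(\lambda)\,\dd w(\lambda)=\infty$.
\end{enumerate}
\end{theorem}

If $\xi_t=-t$, or if $\xi$ is a Brownian motion, then $R(\lambda)\asymp1/\lambda$ and (ii) becomes $\int_0\dd z/\omega(z)=\infty$. These are the conditions of Osgood and of Yamada and Watanabe, respectively. For stable processes a change of speed amounts to a change of scale, so the method also covers the usual multiplicative equation.

\begin{corollary}\label{cor:stable}
Let $\xi$ be strictly stable with index $\gamma\in(0,2]$ and $p=\pr(\xi_1>0)\in(0,1)$. Put
\[
\beta=\min\{\gamma,\,1+\gamma(1-2p)\},
\]
and let $\theta\in(0,1]$. Pathwise uniqueness holds for $\dd Y_t=\varphi(Y_{t-})\,\dd\xi_t$, for every bounded, nonincreasing, $\theta$-H\"older function $\varphi$, if and only if $\theta\ge\beta/\gamma$.
\end{corollary}

For $1<\gamma<2$ and $p\ge1/2$, sufficiency is due to Fournier \cite{Fo}, who expresses the exponent through the L\'evy measure. The symmetric and one-sided cases were studied in \cite{Ko,BBC} and in \cite{LM,BDMZ}.

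We turn to Lamperti's equation. We assume that $\limsup_{t\to\infty}\xi_t=\infty$, so that $X$ never hits $0$. Every solution issued from $x>0$ has law $\p_x$ (Lemma \ref{lem:law}).

\begin{theorem}[Positive starting point]\label{thm:pos}
Let $x>0$. If $\int_1^\infty R(\lambda)\,\dd\lambda=\infty$, then \textup{(\ref{eq:L})} has a pathwise unique strong solution issued from $x$. Otherwise pathwise uniqueness fails and no solution issued from $x$ is strong.
\end{theorem}

\begin{remark}
The second alternative occurs for stable $\xi$ with $\gamma>1$ and $p<1/2$, and in particular in the spectrally positive case; see (\ref{eq:stableR}). Thus the hypotheses that prevent solutions from crossing in \cite{FL,DL,DB} cannot be replaced by smoothness and positivity of the jump rate.
\end{remark}

Let $H$ be the upward ladder height process, $V(z)=\int_0^\infty\pr(H_t\le z)\,\dd t$ its renewal function, and $\widehat V$ the renewal function of the downward ladder height process. Our hypothesis for the starting point $0$ is
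\begin{equation}\label{eq:H}
\xi\text{ is not arithmetic},\qquad\limsup_{t\to\infty}\xi_t=\infty,\qquad\er(H_1)<\infty.
\end{equation}
The first condition means that $\Psi(y)\ne0$ for $y\ne0$. Under (\ref{eq:H}), Theorem 4 of \cite{CKPR} states that $\p_x$ converges weakly in the Skorohod topology, as $x\downarrow0$, to a law $\p_0$. Under $\p_0$ the process is self-similar and Markov with the same transition function, and it is positive at positive times. If $\er(\xi_1)>0$, the formula for the entrance law in \cite{BY} gives
\begin{equation}\label{eq:BY}
\mathbb E_0(X_1^{-\alpha})=1/(\alpha\,\er(\xi_1)).
\end{equation}

\begin{theorem}[Starting point $0$]\label{thm:zero}
Assume \textup{(\ref{eq:H})} and put
\[
J=\int_0^1\frac{\widehat V(z)}{V(z)}\,\frac{\dd z}{z}.
\]
\begin{enumerate}
\item[\textup{(i)}] If $J<\infty$, pathwise uniqueness from $0$ fails for \textup{(\ref{eq:L})}, and no solution issued from $0$ is strong.
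\item[\textup{(ii)}] Suppose that $J=\infty$, and that $\er(\xi_1)>0$ or $S$ has a square integrable density. Then \textup{(\ref{eq:L})} has a pathwise unique strong solution $X^x$ for every $x\ge0$. Moreover, $X^x\to X^0$ in probability, in the Skorohod topology, as $x\downarrow0$.
\end{enumerate}
In particular, if $\xi$ drifts to $+\infty$, a strong solution issued from $0$ exists if and only if $J=\infty$.
\end{theorem}

The finiteness of $\er(H_1)$ is a large-scale property of $\xi$, whereas $J$ compares its upward and downward fluctuations on small scales. The next result shows that all three behaviors mentioned in the Introduction occur.

\begin{corollary}\label{cor:ex}
Assume \textup{(\ref{eq:H})}.
\begin{enumerate}
\item[\textup{(i)}] If $H$ has positive drift, for instance if $\sigma>0$ or $\xi$ has no positive jumps, there is a strong solution from every $x\ge0$. The same holds if $\er(\xi_1)>0$ and $0$ is irregular for $(-\infty,0)$, for instance if $\xi$ is a subordinator or a compound Poisson process with positive mean.
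\item[\textup{(ii)}] If $\xi$ has bounded variation and negative drift, there is a strong solution from every $x>0$ and none from $0$.
\item[\textup{(iii)}] Suppose that $\er(\xi_1)>0$ and that $\xi$ is obtained from a stable process as in Corollary \ref{cor:stable} by adding or removing compound Poisson parts. There is a strong solution from $x>0$ if and only if $\gamma\le1$ or $p\ge1/2$. There is one from $0$ if and only if $p\ge1/2$.
\end{enumerate}
\end{corollary}

One might hope that a better choice of equation would always remove the obstruction at $0$. Our last theorem shows that this is not so. A L\'evy process with values in $\R^{\mathbb N}$ can encode countably many Brownian motions, white noises and Poisson random measures.

\begin{theorem}\label{thm:noise}
Let $\alpha=1$ and $\xi_t=a\,\mathrm n_t-t$, where $\mathrm n$ is a standard Poisson process and $a>1$. Let $(\mathcal G_t)$ be the completed filtration of any L\'evy process with values in $\R^{\mathbb N}$. No $(\mathcal G_t)$-adapted process with law $\p_0$ is a $(\mathcal G_t)$-Markov process with the transition function of $X$.
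\end{theorem}

The proof uses the resampling idea behind Tsirelson's notion of cosiness \cite{Ts,ES}.

\begin{remark}
One case of (\ref{eq:H}) is not decided here: $\xi$ oscillates, $J=\infty$, and $S$ has no square integrable density. We also do not treat recurrent extensions of processes that hit $0$.
\end{remark}

The remaining sections contain the proofs. Section \ref{sec:YW} establishes the martingales and deduces Theorem \ref{thm:YW} and Corollary \ref{cor:stable}; the necessity part rests on a construction of two solutions that separate at once. Section \ref{sec:pos} extends Lamperti's transformation to the sheet and proves Theorem \ref{thm:pos}. Section \ref{sec:zero} deals with the starting point $0$.

\section{Proofs of Proposition \ref{prop} and Theorem \ref{thm:YW}}\label{sec:YW}

For $v\in\{-1,0,1\}^2\setminus\{0\}$, let $\mathcal A_v$ be the generator of the planar L\'evy process $v\xi$. Let $c_v(y,y')$ be the Lebesgue measure of the set of $r$ such that $(\chi(r,h(y)),\chi(r,h(y')))=v$. The functions $c_v$ are continuous and bounded by $|h(y)|+|h(y')|$. We call \emph{pair} a c\`adl\`ag solution of the local martingale problem for
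\[
\mathcal L=\sum_vc_v\,\mathcal A_v\qquad\text{on }C_b^2(\R^2).
\]
We use two standard facts. First, two solutions of (\ref{eq:h}) with the same sheet form a pair, by It\^o's formula, and conversely every pair arises in this way on an extension of the probability space. The converse is the representation theorem for jump measures \cite{EL} and for continuous martingales in terms of white noise \cite{EM}; see also \cite{Ku1}. Second, if $h$ is bounded, there is a pair with any given initial law \cite[Theorem 4.5.4]{EK}. It does not explode, because the $c_v$ are bounded.

\begin{proof}[Proof of Proposition \ref{prop}]
Let $\mathcal A$ be the generator of $-\xi$. Since $h$ is nonincreasing, $\chi(r,h(y'))-\chi(r,h(y))$ equals $-\sgn(y'-y)$ on an interval of length $|h(y)-h(y')|$ and vanishes elsewhere. Hence, for every even $f\in C^2_b(\R)$,
\begin{equation}\label{eq:fold}
f(\Delta_t)-\int_0^t\mathcal Af(|\Delta_s|)\,\dd A_s\quad\text{is a local martingale.}
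\end{equation}
We will use only (\ref{eq:fold}) and the fact that $\dd A$ does not charge $\{s:\Delta_s=0\}$.

For $n>\lambda$, let $f=f_{q,\lambda}-(\lambda/n)f_{q,n}$. By (\ref{eq:f}),
\[
f(z)=\frac1{2\pi}\int_\R e^{iyz}\,G(y)\,\Phi_q(iy)\Phi_q(-iy)\,\dd y,\qquad
G(y)=\frac{2\lambda}{\lambda^2+y^2}-\frac{2\lambda}{n^2+y^2}.
\]
As $G(y)=O(|y|^{-4})$, we have $f\in C_b^2$, and $\mathcal A$ may be applied under the integral. By (\ref{eq:WH}), the operator $1-\mathcal A/q$ multiplies $e^{iyz}$ by $1+\Psi(-y)/q=1/(\Phi_q(iy)\hP_q(-iy))$. Therefore
\[
f(z)-\frac1q\mathcal Af(z)=\frac1{2\pi}\int_\R e^{iyz}\,G(y)\,\frac{\Phi_q(-iy)}{\hP_q(-iy)}\,\dd y.
\]
The last ratio is analytic in the upper half-plane, continuous up to the real axis, and $O(1+|y|)$. For $z\ge0$ we close the contour in that half-plane. The residues at $i\lambda$ and $in$ give
\[
f(z)-\frac1q\mathcal Af(z)=\frac{e^{-\lambda z}}{\varrho_q(\lambda)}-\frac{\lambda\,e^{-nz}}{n\varrho_q(n)}.
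\]
By (\ref{eq:fold}) and integration by parts,
\[
e^{-qA_t}f(\Delta_t)+q\int_0^te^{-qA_s}\Bigl(\frac{e^{-\lambda|\Delta_s|}}{\varrho_q(\lambda)}-\frac{\lambda\,e^{-n|\Delta_s|}}{n\varrho_q(n)}\Bigr)\dd A_s
\]
is a local martingale. It is bounded uniformly in $n$, because $1/\varrho_q(n)=O(n)$. Let $n\to\infty$. Then $f\to f_{q,\lambda}$ uniformly, and $e^{-n|\Delta_s|}\to0$ for $\dd A$-almost every $s$. Dominated convergence finishes the proof.
\end{proof}

The next lemma gives the necessity parts of Theorems \ref{thm:YW} and \ref{thm:pos}.

\begin{lemma}\label{lem:split}
Let $\omega\ge0$ be continuous and nondecreasing, vanishing only at $0$. Put $w(\lambda)=1/\omega(1/\lambda)$ and assume that $\int_1^\infty R\,\dd w<\infty$. Let $h$ be bounded, continuous and nonincreasing, let $O$ be an open interval, $y_0\in O$ and $c>0$. Suppose that
\[
|h(y)-h(y')|\ge c\,\omega(|y-y'|)
\]
holds either \textup{(a)} for all $y,y'\in O$, or \textup{(b)} for $y=y_0$ and all $y'\in O$, with $h(y_0)=0$. Then there is a pair issued from $(y_0,y_0)$ such that $\{s:Y_s=Y'_s\in O\}$ is a.s.\ Lebesgue-null.
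\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. At time $0$, and whenever the two coordinates become equal, we add $\pm\varepsilon$ to $Y'$, with an independent fair sign. Between these kicks, $(Y,Y')$ evolves as a pair. In case (b) we use pairs with $Y\equiv y_0$, which is a solution. Put $M=2\sup|h|$, so that $A_t\le Mt$.

We first show that the kicks are negligible. For $\mu>0$, the process $e^{-A_t}f_\mu(\Delta_t)/f_\mu(0)$ takes values in $[0,1]$. By Proposition \ref{prop} it is a supermartingale between kicks. At a kick it drops by $e^{-A_t}d_\mu(\varepsilon)$, where $d_\mu(\varepsilon)=1-f_\mu(\varepsilon)/f_\mu(0)>0$. So the expected number of kicks in $[0,t]$ is at most $e^{Mt}/d_\mu(\varepsilon)$. In particular the construction goes on for all time, and $\Delta_s\neq 0$ for every $s$.

Let $D_\mu(y)=|\Phi(iy)|^2/(1+y^2/\mu^2)$. By (\ref{eq:f}) and Fatou's lemma,
\begin{equation}\label{eq:ratio}
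\liminf_{\varepsilon\to0}\frac{d_\mu(\varepsilon)}{\varepsilon^2}\ge\frac{\int y^2D_\mu(y)\,\dd y}{2\int D_\mu(y)\,\dd y}.
\end{equation}
As $\mu\to\infty$, the numerator tends to $\infty$, since $1/|\Phi(iy)|=O(1+|y|)$. Also $\int D_\mu\le2\ell+\ell^{-2}\int y^2D_\mu$ for every $\ell>0$. So the right-hand side of (\ref{eq:ratio}) tends to $\infty$. The sum $\Sigma_t$ of the kicks up to time $t$ is a martingale with $\er(\Sigma_t^2)\le e^{Mt}\varepsilon^2/d_\mu(\varepsilon)$ for every $\mu$. By Doob's inequality, $\sup_{s\le t}|\Sigma_s|\to0$ in $L^2$ as $\varepsilon\to0$.

The characteristics of $(Y,Y'-\Sigma)$ are those of the processes $v\xi$ run at the bounded speeds $c_v(Y,Y')$. Hence the laws of $(Y,Y')$ are tight as $\varepsilon\to0$. Since the $c_v$ are continuous, every limit point is a pair issued from $(y_0,y_0)$.

It remains to bound the time spent near the diagonal. A kick can only decrease $u_\lambda(\Delta)$, so (\ref{eq:mart}) with $q=1$ is a supermartingale. Thus
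\begin{equation}\label{eq:occ}
\er\int_0^\infty e^{-A_s-\lambda|\Delta_s|}\,\dd A_s\le R(\lambda).
\end{equation}
Given $n\ge1$, choose $\delta_n>0$ with $w(1/\delta_n)\ge2w(n)$. For $0<z<\delta_n$,
\[
\int_n^\infty e^{-\lambda z}\,\dd w(\lambda)\ge e^{-1}\bigl(w(1/z)-w(n)\bigr)\ge\frac1{6\,\omega(z)}.
\]
Integrating (\ref{eq:occ}) against $\dd w$ over $(n,\infty)$ gives
\[
\er\int_0^\infty e^{-Ms}\ind_{\{Y_s,Y'_s\in O,\ |\Delta_s|<\delta_n\}}\,\dd s\le\frac6c\int_n^\infty R\,\dd w.
\]
The indicator is that of an open set, so this bound passes to every limit point. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:YW}]
Assume (ii), and take two solutions with $\Delta_0=0$. By concavity, $w(t\lambda)\le(1\vee t)w(\lambda)$. Therefore
\begin{equation}\label{eq:gw}
\int_1^\infty e^{-\lambda z}\,\dd w(\lambda)\le\int_0^\infty e^{-t}w(t/z)\,\dd t\le\frac2{\omega(z)},\qquad z>0.
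\end{equation}
Let $U_n=\int_1^nu_\lambda\,\dd w(\lambda)$, which is maximal at $0$. We integrate (\ref{eq:mart}), with $q=1$, against $\dd w$ and use $\dd A_s\le\omega(|\Delta_s|)\,\dd s$. This gives
\[
U_n(0)\le U_n(0)\,\er(e^{-A_t})+2t.
\]
Since $U_n(0)\to\infty$, we get $A_t=0$ a.s. The two stochastic integrals in (\ref{eq:h}) then agree, and $Y=Y'$.

If (ii) fails, take $h(y)=-\frac12\sgn(y)\,\omega(|y|\wedge1)$. This function satisfies the requirements in (i), because $\omega$ is nondecreasing and subadditive. Lemma \ref{lem:split}(b), with $y_0=0$ and $O=(-1,1)$, gives two different solutions.
\end{proof}

\subsection{Stable noise}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Up to constant factors, $\kappa(0,\lambda)=\lambda^{\gamma p}$ and $\hk(0,\lambda)=\lambda^{\gamma(1-p)}$; see \cite[Chapter VIII]{Be}. By (\ref{eq:kq}), $|\Phi(\lambda)|\asymp(1+|\lambda|)^{-\gamma p}$ on $\{\Re\lambda\ge0\}$, and similarly for $\hP$. It follows from (\ref{eq:f}) that, as $\lambda\to\infty$,
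\begin{equation}\label{eq:stableR}
\varrho(\lambda)\asymp\lambda^{\gamma(2p-1)},\qquad f_\lambda(0)\asymp\lambda^{-\min\{1,2\gamma p\}},\qquad R(\lambda)\asymp\lambda^{-\beta},
\end{equation}
with an extra factor $\log\lambda$ in the last two estimates if $2\gamma p=1$. So for $\omega(z)=z^{\theta\gamma}$ we have $\int_1^\infty R\,\dd w=\infty$ if and only if $\theta\gamma\ge\beta$.

By strict stability, the difference of two solutions of $\dd Y=\varphi(Y_-)\,\dd\xi$ satisfies (\ref{eq:fold}) with
\[
\dd A_s=|\varphi(Y_s)-\varphi(Y'_s)|^\gamma\,\dd s\le C\omega(|\Delta_s|)\,\dd s.
\]
Inequality (\ref{eq:gw}) holds for any power $\omega$, with another constant. So the preceding proof gives uniqueness when $\theta\gamma\ge\beta$.

If $\theta\gamma<\beta$, take $\varphi(y)=-\sgn(y)(|y|\wedge1)^\theta$ and $h=\sgn(\varphi)|\varphi|^\gamma$. The multiplicative equation and (\ref{eq:h}) have the same martingale problem. By Lemma \ref{lem:split}(b), it has a solution issued from $0$ that is not identically zero. This gives a weak solution of the multiplicative equation \cite{Ku1}, while $Y\equiv0$ is another solution.
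\end{proof}

\section{Proof of Theorem \ref{thm:pos}}\label{sec:pos}

From now on $h(y)=e^{-\alpha y}$ and $\limsup_{t\to\infty}\xi_t=\infty$. We also call $(X,X')=(e^Y,e^{Y'})$ a pair.

We use the Yamada--Watanabe--Engelbert theorem in the general form given by Kurtz \cite{Ku2}. Two copies of a solution that are conditionally independent given the noise are solutions in a common filtration. If a solution exists and its joint law with the noise is unique, the following are equivalent: pathwise uniqueness holds; some solution is strong; two such conditionally independent copies coincide.

\begin{lemma}\label{lem:law}
If $X$ solves \textup{(\ref{eq:L})} and $X_0>0$, then its conditional law given $X_0$ is $\p_{X_0}$, and the law of $(X,\Lambda)$ is determined by that of $X_0$. There is a pair with any given initial law on $(0,\infty)^2$.
\end{lemma}

\begin{proof}
Let $\tau_t=\int_0^th(Y_s)\,\dd s$. On $\{\tau_\infty<\infty\}$ the characteristics of $Y$ would have finite total mass. Then $Y$ would converge and $h(Y)$ would stay away from $0$, which is absurd. So $\tau_\infty=\infty$.

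The predictable bijection $(s,r)\mapsto(\tau_s,r/h(Y_{s-}))$ of $(0,\infty)\times\R$ preserves Lebesgue measure. By the characterizations of L\'evy and Watanabe, the images of $W$ and $N$ under it form a L\'evy sheet $\widetilde\Lambda$ in the time-changed filtration. In particular $\widetilde\Lambda$ is independent of $X_0$. The process $\widetilde\xi_t=\int_0^t\widetilde\Lambda(\dd s,1)$ is a copy of $\xi$, and $Y_t=Y_0+\widetilde\xi_{\tau_t}$. So $\tau$ is the inverse of $t\mapsto X_0^\alpha\int_0^te^{\alpha\widetilde\xi_s}\,\dd s$, which is Lamperti's representation of $\p_{X_0}$. The inverse bijection is a predictable functional of $(X_0,\widetilde\xi)$, and it recovers $\Lambda$ from $\widetilde\Lambda$. This determines the law of $(X,\Lambda)$.

To construct a pair, use the bounded coefficient $h\wedge e^{\alpha n}$ until a coordinate of $(Y,Y')$ falls below $-n$, then continue with $n+1$, and so on. Up to these times each coordinate is a Lamperti transform of $\xi$, which stays away from $0$ on bounded time intervals. Hence the times tend to $\infty$.
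\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
For any pair, put $B_t=\alpha\int_0^t(h(Y_s)+h(Y'_s))\,\dd s$ and $T_j=\inf\{t:B_t\ge j\}$. Then $\dd A_s\le|\Delta_s|\,\dd B_s$, and $T_j\uparrow\infty$. Let $U_{q,n}=\int_1^nu_{q,\lambda}\,\dd\lambda$. Since $\int_1^ne^{-\lambda z}\,\dd\lambda\le1/z$, optional stopping in (\ref{eq:mart}) gives
\begin{equation}\label{eq:stop}
\er\bigl(U_{q,n}(\Delta_0)\bigr)\le U_{q,n}(0)\,\er\bigl(e^{-qA_{T_j}}\bigr)+qj.
\end{equation}
If $\Delta_0=0$ and $\int_1^\infty R=\infty$, take $q=1$ and let $n\to\infty$. We obtain $A_{T_j}=0$ for every $j$, so pathwise uniqueness holds.

If $\int_1^\infty R<\infty$, let $y_0=\log x$ and $O=(y_0-1,y_0+1)$. Apply Lemma \ref{lem:split}(a) with $\omega(z)=z$ to the coefficient $h\wedge h(y_0-1)$. Stop the resulting pair when a coordinate leaves $O$, and continue it by Lemma \ref{lem:law}. This gives two different solutions of (\ref{eq:L}) issued from $x$.

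The statements about strong solutions follow from Lemma \ref{lem:law} and the Yamada--Watanabe--Engelbert theorem.
\end{proof}

\section{Applications to the process issued from $0$}\label{sec:zero}

Throughout this section we assume (\ref{eq:H}). Then $\kappa(q,0)\to0$ as $q\to0$, and $\kappa(0,iy)\ne0$ for $y\ne0$, by (\ref{eq:WH}). Put
\begin{equation}\label{eq:m}
m_q(\lambda)=\frac{\kappa(q,\lambda)}{\lambda\,\hk(q,\lambda)},\qquad\text{so that}\qquad
\varrho_q(\lambda)=\frac{\hk(q,0)}{\kappa(q,0)}\,\lambda\,m_q(\lambda)\quad(q>0).
\end{equation}
Both $\kappa(0,1)$ and $\hk(0,1)$ are positive, since $\Psi\not\equiv0$. So (\ref{eq:kq}) gives $m_q(\lambda)\asymp m_0(\lambda)$, uniformly in $0\le q\le1$ and $\lambda\ge1$. Also $V(z)\asymp1/\kappa(0,1/z)$, and likewise for $\widehat V$, by \cite[Proposition III.1]{Be}. Therefore
\begin{equation}\label{eq:J}
J<\infty\iff\int_1^\infty m_0(\lambda)\,\dd\lambda<\infty\iff\int_1^\infty\varrho(\lambda)\,\frac{\dd\lambda}\lambda<\infty.
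\end{equation}

\begin{lemma}\label{lem:zero}
A sequence of pairs whose initial values tend to $(0,0)$ in probability is tight in the product of the Skorohod topologies. Every limit point is the law of two solutions issued from $0$ with the same sheet. Every solution $X$ issued from $0$ has law $\p_0$, and the law of $(X,\Lambda)$ is unique.
\end{lemma}

\begin{proof}
Let $X$ be a solution issued from $0$. By Lemma \ref{lem:law}, $(X_{s+t})_{t\ge0}$ has conditional law $\p_{X_s}$. Letting $s\to0$ shows that $X$ has law $\p_0$. Lemma \ref{lem:law} then determines the joint law of $X$ and $\Lambda$ after time $s$, for each $s>0$, and hence on $(0,\infty)$.

Now consider a sequence of pairs as in the statement. Both marginal laws converge to $\p_0$, which gives tightness. Fix $s>0$ and $F\in C_b^2(\R^2)$, and let $B_t=\int_s^t(h(Y_v)+h(Y'_v))\,\dd v$. Since $|\mathcal LF(y,y')|\le C_F(h(y)+h(y'))$, the process
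\[
e^{-B_t}F(Y_t,Y'_t)-\int_s^te^{-B_v}\bigl(\mathcal LF(Y_v,Y'_v)\,\dd v-F(Y_v,Y'_v)\,\dd B_v\bigr),\qquad t\ge s,
\]
is a martingale bounded by a constant that depends only on $F$. Under $\p_0$ the path has no fixed discontinuities and stays away from $0$ on $[s,t]$. So this functional is a.s.\ continuous under any limit law, and the martingale property passes to the limit. The limit is thus a pair on $[s,\infty)$ for every $s>0$. We obtain the sheet by applying the representation theorem on each interval $(2^n,2^{n+1}]$, $n\in\mathbb Z$, with independent auxiliary randomness.
\end{proof}

In particular, solutions issued from $0$ exist, and the Yamada--Watanabe--Engelbert theorem applies to them. Note also the following scaling property. If $X$ solves (\ref{eq:L}), so does $(cX_{c^{-\alpha}t})$, for the image of $\Lambda$ under the area-preserving map $(s,r)\mapsto(c^\alpha s,c^{-\alpha}r)$.

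\subsection{Proof of Theorem \ref{thm:zero}: Nonuniqueness}

Assume that $J<\infty$. It suffices to disprove pathwise uniqueness. If $\int_1^\infty R<\infty$, we follow one solution from $0$ up to time $1$ and then split it by Theorem \ref{thm:pos} and scaling. So assume that $\int_1^\infty R=\infty$, and suppose that pathwise uniqueness from $0$ holds. Take a pair with $Y_0=0$ and $Y'_0$ uniform on $[0,1]$. We reach a contradiction in three steps.

\medskip
\noindent\emph{Step} 1. The two coordinates never meet. Indeed $R(\lambda)=\lambda f_\lambda(0)\cdot\varrho(\lambda)/\lambda$, so our assumptions and (\ref{eq:J}) force $\lambda f_\lambda(0)\to\infty$. Let $\zeta$ be the first zero of $\Delta$. Since $e^{-A}f_\lambda(\Delta)$ is a supermartingale,
\[
f_\lambda(0)\,\er\bigl(e^{-A_\zeta};\zeta<\infty\bigr)\le\er\bigl(f_\lambda(\Delta_0)\bigr)\le2/\lambda.
\]
Letting $\lambda\to\infty$ gives $\zeta=\infty$ a.s.

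\medskip
\noindent\emph{Step} 2. We bound the time spent near the diagonal. If $L^{-1}$ denotes the upward ladder time process, then
\begin{equation}\label{eq:SV}
\pr(S_q\in\dd z)=\kappa(q,0)\int_0^\infty\er\bigl(e^{-qL^{-1}_t};H_t\in\dd z\bigr)\dd t\le\kappa(q,0)\,V(\dd z).
\end{equation}
The measure $V(\dd z)$ gives mass at most $V(1)$ to each interval of length $1$. So $\Delta_0+S_q-S'_q$, with independent summands, has a density bounded by $\kappa(q,0)V(1)$. By (\ref{eq:m}),
\[
\er\bigl(u_{q,\lambda}(\Delta_0)\bigr)\le2V(1)\,\hk(q,0)\,m_q(\lambda).
\]
Proposition \ref{prop} and the identity $\kappa(q,0)\hk(q,0)=q$ now give
\[
\er\int_0^\infty e^{-qA_t-\lambda|\Delta_t|}\,\dd A_t\le\frac{C\,m_0(\lambda)}{\kappa(q,0)},\qquad0<q\le1\le\lambda.
\]
Let $\delta\in(0,1)$ and integrate over $\lambda>1/\delta$. For $0<z\le\delta$ we have $\int_{1/\delta}^\infty e^{-\lambda z}\,\dd\lambda\ge1/(ez)$. When $|\Delta_t|\le1$ we have $\dd A_t\ge\alpha e^{-\alpha}|\Delta_t|X_t^{-\alpha}\,\dd t$. Using Step 1, we obtain
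\begin{equation}\label{eq:near}
\kappa(q,0)\,\er\int_0^\infty e^{-qA_t}\ind_{\{|\Delta_t|\le\delta\}}X_t^{-\alpha}\,\dd t\le C'\int_{1/\delta}^\infty m_0(\lambda)\,\dd\lambda,
\end{equation}
where $C'$ does not depend on $q$ or $\delta$.

\medskip
\noindent\emph{Step} 3. We bound the left-hand side of (\ref{eq:near}) from below. Let $T=\exp(\varepsilon/\kappa(q,0))$, with $\varepsilon>0$ to be chosen. The clock $\tau_t=\int_0^tX_s^{-\alpha}\,\dd s$ is the inverse of $t\mapsto\int_0^te^{\alpha\xi_s}\,\dd s$, for a copy of $\xi$. Let $\varsigma$ be the first passage time of this copy above $\ell=(2/\alpha)\log T$. By (\ref{eq:SV}),
\[
\tfrac12\pr(q\varsigma>1)\le\er(1-e^{-q\varsigma})=\pr(S_q\le\ell)\le V(1)\bigl(\kappa(q,0)+2\varepsilon/\alpha\bigr).
\]
By the strong Markov property,
\[
\pr(\tau_T>\varsigma+1)\le\pr\Bigl(\int_0^1e^{\alpha\xi_s}\,\dd s\le1/T\Bigr)\longrightarrow0\qquad\text{as }q\to0.
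\]
So we can fix $\varepsilon$ such that $\pr(q\tau_T>2)\le1/8$ for all small $q$. The clock $\tau'_T$ of $X'$ is stochastically smaller than $\tau_T$, because $X'_0\ge1$. As $A_T\le\tau_T+\tau'_T$, we get $\pr(qA_T>4)\le1/4$ for all small $q$.

The rescaled pairs $t^{-1/\alpha}(X_{ts},X'_{ts})_{s\ge0}$ have initial values that tend to $(0,0)$ as $t\to\infty$. By Lemma \ref{lem:zero} and the supposed uniqueness, $\Delta_t\to0$ in probability. Moreover $tX_t^{-\alpha}$ converges in law to a positive variable. Hence there are $c_0>0$, independent of $\delta$, and $t_0=t_0(\delta)$ such that
\[
\pr\bigl(|\Delta_t|\le\delta,\ tX_t^{-\alpha}\ge c_0\bigr)\ge3/4,\qquad t\ge t_0.
\]
For small $q$, the left-hand side of (\ref{eq:near}) is therefore at least $\frac12e^{-4}c_0\,\kappa(q,0)\log(T/t_0)$. Letting $q\to0$ gives
\[
\tfrac12e^{-4}c_0\,\varepsilon\le C'\int_{1/\delta}^\infty m_0(\lambda)\,\dd\lambda.
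\]
By (\ref{eq:J}), this is false for small $\delta$. Part (i) is proved.\qed

\subsection{Proof of Theorem \ref{thm:zero}: Uniqueness and convergence}

Assume the hypotheses of (ii). For fixed $q\in(0,1]$ and $\lambda\ge1$, we have $f_{q,\lambda}(0)\ge f_{q,1}(0)/\lambda$. So (\ref{eq:m}) and (\ref{eq:J}) give
\begin{equation}\label{eq:div}
\int_1^\infty u_{q,\lambda}(0)\,\dd\lambda=\infty.
\end{equation}
In particular, Theorem \ref{thm:pos} settles the starting points $x>0$.

Let $X$ and $X'$ be solutions issued from $0$ that are conditionally independent given $\Lambda$. By Lemma \ref{lem:zero}, the law of $(X,\Lambda)$ is invariant under scaling, so $(X,X')$ is self-similar. In particular, the law of $\Delta_t$ does not depend on $t>0$. We apply Proposition \ref{prop} from time $1$ onward, and measure $A$ from time $1$. We must show that $X=X'$.

\medskip
\noindent\emph{Case} 1: $\er(\xi_1)>0$. Define a measure on $(0,\infty)$, and its Laplace transform, by
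\[
\nu(\dd z)=\er\bigl(|X_1^{-\alpha}-(X'_1)^{-\alpha}|;\,|\Delta_1|\in\dd z\bigr),\qquad\widehat\nu(\lambda)=\int e^{-\lambda z}\,\nu(\dd z).
\]
By (\ref{eq:BY}), $\nu$ is finite and
\begin{equation}\label{eq:nu}
\int_0^\infty\widehat\nu(\lambda)\,\dd\lambda=\int\frac{\nu(\dd z)}z\le2\alpha\,\er(X_1^{-\alpha})<\infty.
\end{equation}
Self-similarity gives $\er\int_1^eg(|\Delta_s|)\,\dd A_s=\int g\,\dd\nu$ for bounded measurable $g$. Integrating $e^{qA}$ against the martingale (\ref{eq:mart}), we see that
\[
u_{q,\lambda}(\Delta_t)-q\int_1^t\bigl(u_{q,\lambda}(\Delta_s)-e^{-\lambda|\Delta_s|}\bigr)\dd A_s
\]
is a local martingale. It is a martingale on $[1,e]$, since $\er(A_e)<\infty$. As $\Delta_1$ and $\Delta_e$ have the same law, we deduce that $\widehat\nu(\lambda)=\int u_{q,\lambda}\,\dd\nu$. By (\ref{eq:f}) and (\ref{eq:m}), this reads
\[
\frac{\widehat\nu(\lambda)}{m_q(\lambda)}=\frac{\hk(q,0)}\pi\int_\R\Bigl(\int\cos(yz)\,\nu(\dd z)\Bigr)\frac{\lambda^2}{\lambda^2+y^2}\,p_q(y)\,\dd y,\qquad
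p_q(y)=\frac{\kappa(q,0)}{|\kappa(q,iy)|^2}.
\]
Subtract the same identity for $\lambda=1$. For $0<q\le1\le\lambda$ we get
\begin{equation}\label{eq:diff}
\Bigl|\frac{\widehat\nu(\lambda)}{m_q(\lambda)}-\frac{\widehat\nu(1)}{m_q(1)}\Bigr|\le C\lambda^2\int_\R(y^2\wedge y^{-2})\,p_q(y)\,\dd y.
\end{equation}

We claim that the last integral tends to $0$ with $q$. Since $\Re\kappa(q,iy)\ge\kappa(q,0)$, we have $p_q(y)\le\Re(1/\kappa(q,iy))$. The function $1/\kappa(q,\cdot)$ is the Laplace transform of a finite measure. So Poisson's formula gives, for $\mu\ge1$,
\[
\int_\R\frac{p_q(y)}{\mu^2+y^2}\,\dd y\le\frac\pi{\mu\,\kappa(q,\mu)}\le\frac\pi{\mu\,\kappa(0,1)}.
\]
Hence the regions $|y|\ge\mu$ and $|y|\le1/\mu$ together contribute at most $4\pi/(\mu\kappa(0,1))$ to the integral in (\ref{eq:diff}), for every $q$. On the remaining region, $p_q\to0$ uniformly, because $\kappa(q,0)\to0$ and $\kappa(0,iy)\ne0$. The claim follows.

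Letting $q\to0$ in (\ref{eq:diff}), we find that $\widehat\nu$ is a constant multiple of $m_0$ on $[1,\infty)$. By (\ref{eq:J}) and (\ref{eq:nu}), the constant is $0$. So $\nu=0$ and $X_1=X'_1$ a.s. Self-similarity and right-continuity give $X=X'$.

\medskip
\noindent\emph{Case} 2: $S$ has a square integrable density. Then $\int|\kappa(1,iy)|^{-2}\,\dd y<\infty$, and $|\kappa(1,iy)|\to\infty$ as $|y|\to\infty$ by the Riemann--Lebesgue lemma. Together with (\ref{eq:kq}) and $\kappa(0,iy)\ne0$, this shows that for each $\delta>0$ there is $c_\delta>0$ such that
\[
|\kappa(q,iy)|\ge c_\delta\,|\kappa(1,iy)|,\qquad|y|\ge\delta,\quad0<q\le1.
\]
Let $\eta_q$ be the probability measure proportional to $|\kappa(q,iy)|^{-2}\,\dd y$. Since $|\kappa(0,iy)|\le\er(H_1)|y|$, Fatou's lemma shows that its normalizing constant tends to $\infty$ as $q\to0$. Hence $\eta_q\to\delta_0$ weakly.

By (\ref{eq:f}), as $\lambda\to\infty$, the ratio $u_{q,\lambda}(z)/u_{q,\lambda}(0)$ converges to $k_q(z):=\int\cos(yz)\,\eta_q(\dd y)$. By (\ref{eq:div}), $U_{q,n}(0)\to\infty$ and $U_{q,n}(z)/U_{q,n}(0)\to k_q(z)$ as $n\to\infty$. Apply (\ref{eq:stop}) from time $1$, divide by $U_{q,n}(0)$, and let $n\to\infty$ and then $j\to\infty$. We obtain
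\[
\er\bigl(k_q(\Delta_1)\bigr)\le\er(e^{-qA_\infty})\le\pr(A_\infty<\infty).
\]
Letting $q\to0$ shows that $A_\infty<\infty$ a.s. The variables $A_{e^{n+1}}-A_{e^n}$ are identically distributed and tend to $0$, so they vanish. Again $X=X'$.

\medskip
In both cases the Yamada--Watanabe--Engelbert theorem gives a pathwise unique strong solution $X^0$. The proof of Lemma \ref{lem:zero} applies to the pairs $(X^x,X^0)$, and by uniqueness all their limit laws as $x\downarrow0$ are carried by the diagonal. This is the convergence in probability stated in (ii).\qed

\begin{proof}[Proof of Corollary \ref{cor:ex}]
We use (\ref{eq:J}) and Theorems \ref{thm:pos} and \ref{thm:zero}.

(i) If $H$ has drift $d>0$, then $\kappa(1,\lambda)\sim d\lambda$ as $|\lambda|\to\infty$ with $\Re\lambda\ge0$. So $S$ has a square integrable density. Since $\hk(1,\lambda)=O(\lambda)$, the function $\varrho$ is bounded away from $0$, and $J=\infty$. If $0$ is irregular for $(-\infty,0)$, then $\varrho\ge\pr(I=0)>0$, and again $J=\infty$.

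(ii) Here $\xi_t/t$ has a negative limit as $t\to0$. So $\pr(S=0)>0$ and $\kappa(1,\cdot)$ is bounded. By (\ref{eq:WH}), $|\hk(1,iy)|\asymp|y|$ at infinity, so $\hk(1,\cdot)$ has positive drift. Therefore $R(\lambda)\asymp\varrho(\lambda)\asymp1/\lambda$.

(iii) By \cite[Theorem VI.5]{Be},
\[
\Phi(\lambda)=\exp\int_0^\infty\er\bigl(e^{-\lambda\xi_t^+}-1\bigr)\,e^{-t}\,\frac{\dd t}t,\qquad\Re\lambda\ge0,
\]
and similarly for $\hP$. A compound Poisson part changes the law of $\xi_t$ by $O(t)$ in total variation. It therefore changes $|\Phi|$ and $|\hP|$ by factors bounded above and below. So (\ref{eq:stableR}) remains valid, and the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:noise}}

Under $\p_0$, the process $X$ has slope $-1$ between jumps and is multiplied by $e^a$ at rate $1/X$. The law of $X_1$ has no atom. Indeed, by scaling, an atom at $x>0$ would make the path spend positive expected time on the ray $\{X_t=xt\}$, which its slope forbids.

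Suppose that $X$ is adapted and Markov as in the statement, for the filtration of a L\'evy process $\Xi$. For $s\in(0,1)$, replace the increments of $\Xi$ on $[0,s]$ by those of an independent copy. Let $X'$ be the same functional of the new process as $X$ is of $\Xi$. Then $X_s$ and $X'_s$ are independent. After time $s$, the future increments of $\Xi$ are independent of the joint past of the two noises. So $X$ and $X'$ keep their jump intensities $1/X$ and $1/X'$ in the joint filtration. Finally, $X_1$ is a limit in probability of functions of the increments of $\Xi$ after positive times. Hence
\begin{equation}\label{eq:cosy}
X'_1\longrightarrow X_1\quad\text{in probability as }s\to0.
\end{equation}
We show that (\ref{eq:cosy}) is impossible, however the jumps are coupled.

On $[s,1]$, put $M=X\wedge X'$ and $Z=|\log X'-\log X|$. Between jumps, $M$ decreases and $\dd Z_t=(1-e^{-Z_t})M_t^{-1}\,\dd t$. Jumps occur with intensity at most $2/M$. At a jump, $M$ is multiplied by at most $e^a$, and $Z$ is replaced by $Z$, $Z+a$ or $|Z-a|$. We have $Z_s>0$ a.s., and $Z$ spends no time at $a$, so a.s.\ it never jumps to $0$.

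Choose $\eta\in(0,1)$ with $e^{a\eta}<5/4$. For a constant $K>0$, put
\begin{gather*}
F(z)=z^{-1/2}+K\int_z^\infty|v-a|^{-1/2}e^{-v}\,\dd v,\\
D(z)=(e^{a\eta}-1)F(z)+e^{a\eta}\bigl(F(z+a)+F(|z-a|)\bigr).
\end{gather*}
If $K$ is large enough, there is a constant $C>0$ such that
\begin{equation}\label{eq:lyap}
(1-e^{-z})F'(z)+2D(z)\le C,\qquad z\in(0,\infty)\setminus\{a\}.
\end{equation}
To check this, only $z\to0$ and $z\to a$ need attention. Near $0$, the coefficient of $z^{-1/2}$ is $-\frac12+2(e^{a\eta}-1)<0$. Near $a$, the coefficient of $|z-a|^{-1/2}$ is $2e^{a\eta}-K(1-e^{-a})e^{-a}$, which is negative for large $K$.

Let $\Gamma=M^\eta F(Z)$. Between jumps, $\dd\Gamma_t\le M_t^{\eta-1}(1-e^{-Z_t})F'(Z_t)\,\dd t$. At a jump, $\Gamma$ increases by at most $M_{t-}^\eta D(Z_{t-})$. The integral $\int_s^1M_t^{\eta-1}D(Z_t)\,\dd t$ is a.s.\ finite, since there are finitely many jumps and $Z$ crosses $a$ with positive speed. By (\ref{eq:lyap}),
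\[
\Gamma_t\le\Gamma_s+C\int_s^tM_v^{\eta-1}\,\dd v+(\text{a local martingale vanishing at time }s).
\]
By (\ref{eq:BY}) and scaling,
\[
\er\int_s^1M_v^{\eta-1}\,\dd v\le\frac2\eta\,\mathbb E_0(X_1^{\eta-1})<\infty.
\]
The law of $s^{-\eta}\Gamma_s$ does not depend on $s$. So there is $j$ such that $\pr(\Gamma_s\le j)\ge1/2$ for all $s\in(0,1)$. Localization and Fatou's lemma give
\[
\er(\Gamma_1;\Gamma_s\le j)\le j+\frac{2C}\eta\,\mathbb E_0(X_1^{\eta-1}),
\]
uniformly in $s$. But (\ref{eq:cosy}) implies that $\Gamma_1\to\infty$ in probability as $s\to0$. This contradiction proves the theorem.\qed

\end{document}
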